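\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,theorem}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{corollary}[theorem]{\sc Corollary}
{\theorembodyfont{\rmfamily}
\newtheorem{example}[theorem]{\sc Example}
\newtheorem{remark}[theorem]{\sc Remark}}
\numberwithin{equation}{section}

\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\lw}{\operatorname{lw}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\om}{\overline{\omega}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
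\newcommand{\fa}{\mathfrak{a}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\tr}{\triangleright}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title{\huge\bf THE QUANTUM CANONICAL EMBEDDING\\ FOR ALL PARABOLIC SUBGROUPS\\
AND ALL ORBITS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\setcounter{section}{-1}

\section{Foreword}

The canonical embedding of L.~Vaksman \cite[section 2.6]{V} is an injective
morphism of $(U_q\mathfrak g,*)$-module algebras from the algebra
$\Pol(\mathfrak p^-)_q$ of \cite{SV} to a localization of $\mathbb C[G]_q$. It is
constructed in \cite{V} for a Hermitian symmetric pair, over $\mathbb C$, and for
$0<q<1$. Its injectivity is deduced there from the theory of Hilbert space
representations.

We show that none of these three restrictions is needed. To any two parabolic
subgroups there corresponds an algebra $\Pol_q$, a $q$-analog of the algebra of
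functions on a product of two opposite big cells. Theorem \ref{main1} gives its
canonical embedding over an arbitrary commutative ring, so that all roots of unity
and all characteristics are allowed. The embedding respects every real form which
interchanges the two parabolic subgroups, and we determine its image.

This embedding accounts only for the open $G$-orbit in the product of the two flag
varieties. We construct a homomorphism $\cI_w$ of the same kind for every orbit.
Theorem \ref{main2} shows that the resulting family is complete: over any field and
for any $q$, the kernels of the $\cI_w$ are exactly the $U_q\mathfrak g$-stable
prime ideals of $\Pol_q$. These ideals are ordered like the double cosets in the
Weyl group, and the factor algebras are integral domains which deform the orbit
closures flatly. For the non-open orbits we do not identify the image of $\cI_w$
with an algebra of invariants.

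When $q$ is not a root of unity, several ingredients of Theorem \ref{main1} are
known. For a single big cell see \cite{DCP,Jo,Ya1}. Stokman \cite{St} found
generators of all quantum flag manifolds for $0<q<1$. Heckenberger and Kolb
\cite{HK} work with a braided product of two homogeneous coordinate rings in the
Hermitian case. De Commer and Neshveyev \cite{DCN} realize an extension of a
quantum flag manifold as a quotient of a degenerate enveloping algebra. Ishibashi
and Oya \cite{IO} study invariant elements of braided products of flag algebras for
generic $q$. The closest predecessors of Theorem \ref{main2} are the
classifications of invariant primes for a single quantum flag variety, due to
Joseph \cite{Jo}, Gorelik \cite{Gor} and Yakimov \cite{Ya2}; they exclude roots of
unity. Our proofs rely only on the facts (A)--(F) below.

\section{Preliminaries}

Let $\mathfrak g$ be a complex semisimple Lie algebra of rank $l$ and $G$ the
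corresponding simply connected group. The symbols $\alpha_i$, $\om_i$, $Q$, $P$,
$P_+$, $W$, $s_i$, $w_0$ have their usual meaning, and $e$ is the unit of $W$. We
write $\lambda=\sum_i\lambda_i\om_i$ and $(\lambda,\alpha_i)=d_i\lambda_i$, with
$d_i=1$ for short roots. Define $i'$ by $\alpha_{i'}=-w_0\alpha_i$.

Put $s=|P/Q|$, $\mathcal A=\mathbb Z[q^{\pm1/s}]$ and $q_i=q^{d_i}$. {\it The
ground ring $k$ is any non-zero commutative $\mathcal A$-algebra.} The sign
$\doteq$ means equality up to a unit of $k$.

The Hopf algebra $U=U_q\mathfrak g=U^-U^0U^+$ is obtained by extension of scalars
from Lusztig's $\mathcal A$-form. It is generated by the $K_i^{\pm1}$ and the
divided powers $E_i^{(n)}$, $F_i^{(n)}$, and
\begin{equation}\label{cop}
\Delta E_i^{(n)}=\sum_{a+b=n}q_i^{ab}E_i^{(a)}K_i^b\otimes E_i^{(b)},\qquad
\Delta F_i^{(n)}=\sum_{a+b=n}q_i^{ab}F_i^{(a)}\otimes F_i^{(b)}K_i^{-a}.
\end{equation}
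Weights are taken with respect to $U^0$. The elements $\qbin{K_i;c}{n}\in U^0$
separate them over any $k$, so submodules of weight modules are graded. A weight
module is integrable if each vector is killed by $E_i^{(n)}$, $F_i^{(n)}$ for large
$n$. We call a vector {\it $E$-invariant} if it is killed by $E_i^{(n)}$ for all
$i$ and all $n>0$, and define $F$-invariant vectors in the same way.

The following facts will be used. The first five can be found in \cite{Lus}.

\begin{itemize}
\item[(A)] Let $v\ne0$ be a vector of weight $\nu$ in an integrable module, and let
$E_i^{(n)}v=0$ for a given $i$ and all $n>0$. Then $\nu_i\ge0$, $F_i^{(n)}v=0$ for
$n>\nu_i$, and $E_i^{(n)}F_i^{(n)}v=\qbin{\nu_i}{n}_{q_i}v$. There is a symmetric
statement with $E$ and $F$ interchanged.

\item[(B)] For $\mu\in P_+$ the Weyl module $V(\mu)$ has an $E$-invariant generator
$v_\mu$ of weight $\mu$ and the relations $F_i^{(n)}v_\mu=0$, $n>\mu_i$. These
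relations also define it as a $U^-$-module. Interchanging $E$ and $F$ gives
$V(\lambda)$ and $v_\lambda$ for $\lambda\in-P_+$, and
$V(\lambda)\cong V(w_0\lambda)$. Each left ideal $\sum_{n>m}U^-F_i^{(n)}$ is
spanned by a part of the canonical basis \cite[14.3.2]{Lus}. Thus Weyl modules,
and also the generalized Verma modules used below, have free weight spaces of
finite rank.

\item[(C)] \cite[\S23.3]{Lus} For $\lambda\in-P_+$, $\mu\in P_+$ the module
$V(\lambda)\otimes V(\mu)$ is generated by $v_\lambda\otimes v_\mu$. Its defining
relations say that this vector has weight $\lambda+\mu$ and is killed by
$E_i^{(n)}$, $n>-\lambda_i$, and by $F_i^{(n)}$, $n>\mu_i$. By (D), the same holds
for the other order of the factors.

\item[(D)] \cite[Chapters 4, 32 and 24.1.6]{Lus} The quasi-$R$-matrix is a formal
sum $\sum\Theta'\otimes\Theta''$ of $1\otimes1$ and of terms in
$U^-_{-\nu}\otimes U^+_\nu$, $\nu>0$. Whenever the sums are finite, the maps
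$$
\check R(v\otimes v')=q^{-(\wt v,\wt v')}\sum\Theta'v'\otimes\Theta''v
$$
are $U$-linear and satisfy the hexagon identities.

\item[(E)] \cite[\S\S5.2, 5.3, 39.4, 41.2]{Lus} The symmetries $T_i=T'_{i,-1}$ act
naturally and bijectively on integrable modules and satisfy the braid relations.
This defines operators $T_w$, $w\in W$, which send the weight $\nu$ to $w\nu$. On a
tensor product,
\begin{equation}\label{Ti}
T_i=\Big(1\otimes1+\sum_{n>0}\gamma_nF_i^{(n)}\otimes E_i^{(n)}\Big)(T_i\otimes T_i),
\qquad\gamma_n\in\mathcal A.
\end{equation}
For $\mu\in P_+$ the vector $v_{w\mu}=T_wv_\mu$ is a basis of the extremal weight
space $V(\mu)_{w\mu}$, and it generates $V(\mu)$.

\item[(F)] The Demazure module $V^w(\mu)=U^-v_{w\mu}$ is spanned by a part of the
canonical basis of $V(\mu)$, which does not depend on $k$; see \cite{Kas} and, for
the integral version, \cite[section 3]{RH}. If $w$, $w'$ are the shortest elements
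in their cosets modulo the stabilizer of $\mu$, then $v_{w'\mu}\in V^w(\mu)$ if and
only if $w\le w'$ in the Bruhat order. The first statement reduces the second to
the classical case \cite{BGG}.
\end{itemize}

We also need to extend actions to localizations, cf.\ \cite{LR}. The invertibility
argument in the next proof goes back to Takeuchi \cite{Tak}.

\begin{lemma}\label{loc}
Let $B$ be a $U$-module algebra and $x\in B$ a weight vector which is not a zero
divisor and satisfies $xB=Bx$. The module algebra structure extends uniquely to the
localization $B_x=B[x^{-1}]$. An algebra homomorphism from $B_x$ to a $U$-module
algebra is $U$-linear if its restriction to $B$ is.
\end{lemma}

{\bf Proof.} The formula $\hat b(\xi)=\xi b$ defines a homomorphism from $B$ to the
convolution algebra $\Hom(U,B_x)$. The restriction of $\hat x$ to $U^0$ is $x$
times a character, so it is invertible. The restriction map
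$\Hom(U,B_x)\to\Hom(U^0,B_x)$ is onto. If $\varphi$ is in its kernel, then by
\eqref{cop} a given $\xi\in U$ is killed by all high powers of $\varphi$, so
$1-\varphi$ is invertible. Hence $\hat x$ is invertible, and $b\mapsto\hat b$
extends to $B_x$.

Two algebra homomorphisms defined on $B_x$ coincide if they coincide on $B$.
Applied to homomorphisms with values in $B_x$ and in $\Hom(U\otimes U,B_x)$, this
gives $1b=b$ and $(\xi\eta)b=\xi(\eta b)$. The uniqueness and the last claim follow
in the same way. \hfill$\square$

\subsection{Matrix elements}

Let $\varrho$ be the $k$-linear involutive anti-automorphism of $U$ with
$$
\varrho(E_i)=K_iF_i,\qquad\varrho(F_i)=E_iK_i^{-1},\qquad\varrho(K_i)=K_i.
$$
It commutes with $\Delta$. The dual algebra $U^*$ carries two commuting $U$-module
algebra structures,
$$
(\xi f)(\eta)=f(\eta\xi),\qquad(\xi\tr f)(\eta)=f(\varrho(\xi)\eta).
$$
The first one is meant unless $\tr$ is mentioned. The corresponding weights are
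denoted by $\wt f$ and $\lw f$, and the latter is called the left weight. Note that
$f(1)=0$ if $\wt f\ne\lw f$.

For a weight module $X$ put $X^\vee=\bigoplus_\nu\Hom(X_\nu,k)$, with the action
$(\xi f)(v)=f(\varrho(\xi)v)$. Each $v\in X$ defines a $U$-linear map
$$
c_v:X^\vee\to U^*,\qquad c_v(f)(\xi)=(\xi f)(v),
$$
with kernel $(Uv)^\perp$. One has
\begin{equation}\label{cc}
\xi\tr c_v(f)=c_{\xi v}(f),\qquad c_v(f)\,c_{v'}(f')=c_{v\otimes v'}(f\otimes f').
\end{equation}
The algebra $k[G]_q$ is the span of the $c_v(f)$ for all $X$ with a finite basis of
weight vectors. For such $X$, evaluation at $1\in U$ shows that
\begin{align}
&\text{every $U$-linear map $X^\vee\to k[G]_q$ has the form $c_v$, $v\in X$;}
\label{rep1}\\
&\text{every $\tr$-linear map $X\to k[G]_q$ has the form $v\mapsto c_v(f)$,
$f\in X^\vee$.}\label{rep2}
\end{align}

\subsection{\boldmath An algebra $\Pol_q$}

Fix two subsets $\bS,\bT\subset\{1,\dots,l\}$ and put
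$$
P_\bS=\bigoplus_{i\notin\bS}\mathbb Z\om_i,\quad
\varpi_\bS=\sum_{i\notin\bS}\om_i,\quad
\Lambda^-=P_\bS\cap(-P_+),\quad\Lambda^+=P_\bT\cap P_+.
$$
For $\lambda\in P_\bS$ let $N^-(\lambda)$ be the module with an $F$-invariant
generator $n^-_\lambda$ of weight $\lambda$ and the relations
$E_i^{(n)}n^-_\lambda=0$, $i\in\bS$, $n>0$. These relations also define it as a
$U^+$-module. Interchanging $E$ with $F$ and $\bS$ with $\bT$ gives $N^+(\mu)$ and
$n^+_\mu$ for $\mu\in P_\bT$. Put
$$
\cO^-(\lambda)=N^-(\lambda)^\vee,\qquad\cO^+(\mu)=N^+(\mu)^\vee.
$$
For $\lambda\in\Lambda^-$ and $\mu\in\Lambda^+$ these modules contain
$\cR^-(\lambda)=V(\lambda)^\vee$ and $\cR^+(\mu)=V(\mu)^\vee$, respectively.

We embed each of these four modules into $U^*$ by the map $c_v$, with $v$ the
corresponding generator. The image is spanned by those weight vectors of $U^*$
which satisfy the defining relations of $v$ with respect to $\tr$. By \eqref{cc},
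$$
\cO^\pm=\bigoplus_\nu\cO^\pm(\nu)\quad\text{and}\quad
\cR^\pm=\bigoplus_{\nu\in\Lambda^\pm}\cR^\pm(\nu)
$$
are $U$-module subalgebras of $U^*$. Let $t^\pm_\nu\in\cO^\pm(\nu)$ be the vector
of weight $\nu$ dual to the generator.

Let $w\in W$. Denote by $\cB_w$ the space $\cO^-\otimes\cO^+$ with the
multiplication in which $\cO^\pm$ are subalgebras, $ab=a\otimes b$, and
\begin{equation}\label{cross}
ba=q^{(\lambda,w\mu)}\check R(b\otimes a),\qquad
a\in\cO^-(\lambda),\ b\in\cO^+(\mu).
\end{equation}
The sum in $\check R$ is finite, since the weights of $\cO^+(\mu)$ do not exceed
$\mu$. Thus $\cB_w$ is a braided tensor product twisted by a bicharacter, and so it
is a $U$-module algebra. It is graded by the bidegree $(\lambda,\mu)$ and contains
the subalgebra $\cR_w=\cR^-\otimes\cR^+$, whose components we denote by
$\cR(\lambda,\mu)$. The component of bidegree $(0,0)$ of $\cB_w$ does not depend on
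$w$:
$$
\Pol_q\stackrel{\rm def}{=}\cO^-(0)\otimes\cO^+(0).
$$

Suppose that $k=\mathbb C$, $0<q<1$, and that
$\bS=\bT=\{1,\dots,l\}\setminus\{l_0\}$ defines a Hermitian symmetric pair. Matrix
elements at the generators of the generalized Verma modules identify the algebras
$\mathbb C[\mathfrak p^\pm]_q$ of \cite{SV,V} with $\cO^\pm(0)$. So in this case
$\Pol_q=\Pol(\mathfrak p^-)_q$.

\begin{lemma}\label{tt}
The elements $t^\pm_\nu$ are invertible. Up to powers of $q$, they commute with all
weight vectors of $\cB_w$ of a given bidegree. The algebra $\cB_w$ is the
localization of $\cR_w$ at $\mathbf t=t^-_{-\varpi_\bS}t^+_{\varpi_\bT}$.
\end{lemma}

{\bf Proof.} Regard a weight vector $a\in\cO^-(\lambda)$ as the functional
$\xi\mapsto a(\xi n^-_\lambda)$ on $U^+$. By \eqref{cop}, $at^-_\nu$ is the same
functional as $a$, and $t^-_\nu a$ differs from it by a power of $q$. In
particular, $t^-_\nu t^-_{\nu'}=t^-_{\nu+\nu'}$. Since $a$ kills $U^+E_i^{(n)}$ for
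large $n$, (B) gives $a\,t^-_{-m\varpi_\bS}\in\cR^-$ for large $m$. In the same
way, $t^+_\nu b$ and $b$ are the same functional on $U^-$, with the same
consequences for $\cO^+$. Finally, $t^-_\nu$ is $F$-invariant and $t^+_\nu$ is
$E$-invariant, so for these elements only one term survives in \eqref{cross}.
\hfill$\square$

\subsection{The simplest example}

Take $\mathfrak g=\mathfrak{sl}_2$, $\bS=\bT=\varnothing$, $k=\mathbb C$, $0<q<1$.
Then $\Pol_q$ has generators $z,z^*$ and the relation $z^*z=q^2zz^*+1-q^2$. In
terms of the standard generators of $\mathbb C[SL_2]_q$, the embedding of \cite{V}
is
$$
\cI_e(z)=t_{12}^{-1}t_{11},\qquad\cI_e(z^*)=q^{-1}t_{22}t_{21}^{-1}.
$$
Here $z$ is read off from the first row of the matrix $(t_{ij})$, and $z^*$ from
the second one. One can also use the first row twice:
$$
\cI_{s_1}(z)=t_{12}^{-1}t_{11},\qquad
\cI_{s_1}(z^*)=q^{-1}t_{12}t_{11}^{-1}=\cI_{s_1}(z)^{-1}.
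$$
The kernel of this homomorphism is generated by $y=1-zz^*$, so it embeds the
algebra of functions on the boundary circle. In general, each orbit will correspond
to a choice of two extremal rows.

\section{The canonical embedding}

\subsection{Introduction}\label{intro}

Consider first $k=\mathbb C$, $q=1$. Let $\mathsf P^+_\bS$, $\mathsf P^-_\bT$ be
the standard and the opposite parabolic subgroups defined by $\bS$ and $\bT$. Then
$\Pol_q$ is the algebra of regular functions on the product of the big cells in
$\mathsf P^+_\bS\backslash G\times\mathsf P^-_\bT\backslash G$. The $G$-orbits in
this variety are the images of the maps
\begin{equation}\label{orb}
g\mapsto(\mathsf P^+_\bS\,w_0g,\ \mathsf P^-_\bT\,w^{-1}w_0g),\qquad w\in W.
\end{equation}
They are indexed by $W_\bS\backslash W/W_\bT$, where $W_\bS$ is generated by the
$s_i$, $i\in\bS$. The open orbit corresponds to $w=e$.

The homomorphism $\cI_w$ will be a $q$-analog of the pull-back along \eqref{orb}.
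We construct it in sections \ref{rows}--\ref{invol}, treat the open orbit in
section \ref{open}, and then turn to the other orbits.

\subsection{Extremal rows and the quantum Weyl group}\label{rows}

Call an element of $k[G]_q$ {\it top} if it is $E$-invariant for $\tr$, and {\it
bottom} if it is $F$-invariant for $\tr$. For instance, $\cR^+$ consists of top
elements.

\begin{lemma}\label{comm}
Let $a,b\in k[G]_q$ be homogeneous for $\wt$ and $\lw$. If $a$ is top or $b$ is
bottom, then
\begin{equation}\label{ba}
ba=q^{(\lw a,\lw b)-(\wt a,\wt b)}\sum(\Theta'a)(\Theta''b).
\end{equation}
\end{lemma}

{\bf Proof.} The top elements of a given left weight form a $U$-module, and so do
the bottom ones. For fixed left weights both sides of \eqref{ba} are $U$-linear in
$b\otimes a$, by (D). So it suffices to compare their values at $1\in U$. A top
element kills $F_i^{(n)}U$, and a bottom element kills $E_i^{(n)}U$, for $n>0$.
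Hence $\sum a(\Theta')b(\Theta'')=a(1)b(1)$. If this product is non-zero, the
exponent in \eqref{ba} vanishes. \hfill$\square$

\begin{lemma}\label{Tmult}
Let $v$, $v'$ be vectors in integrable modules, with $v$ an $E$-invariant weight
vector. Then $T_u(v\otimes v')=T_uv\otimes T_uv'$ for all $u\in W$.
\end{lemma}

{\bf Proof.} Let $\zeta=\wt v$, $s_iu>u$ and $n>0$. The weight
$s_iu\zeta-n\alpha_i$ is conjugate to $\zeta+nu^{-1}\alpha_i>\zeta$, so it does not
occur in $Uv$. Thus $F_i^{(n)}T_iT_uv=0$. Now apply \eqref{Ti} and use induction on
the length of $u$. \hfill$\square$

\medskip

From now on $T_u$ acts on $k[G]_q$ through $\tr$. It is $U$-linear, it sends
$c_v(f)$ to $c_{T_uv}(f)$, and Lemma \ref{Tmult} gives
\begin{equation}\label{Tab}
T_u(ab)=T_u(a)\,T_u(b)\qquad\text{if $a$ is top.}
\end{equation}
Define
$$
j=T_{w_0}^{-1}|_{\cR^-},\qquad j_w=T_{w_0w}|_{\cR^+}.
$$
The values of $j$ are top, and those of $j_e$ are bottom. By \eqref{Tab}, both $j$
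and $j_w$ are embeddings of $U$-module algebras. The left weights of
$j\cR^-(\lambda)$ and $j_w\cR^+(\mu)$ are $w_0\lambda$ and $w_0w\mu$.

Call $c_v(f)$ a {\it minor} if $v$ and $f$ are bases of extremal weight spaces in a
Weyl module and in its dual. Since $v$ generates the module, a minor maps $U$ onto
$k$. The elements $j(t^-_\lambda)$ and $j_w(t^+_\mu)$ are minors.

\begin{lemma}\label{domain}
Minors are not zero divisors in $k[G]_q$. If $k$ is an integral domain, then so is
$k[G]_q$.
\end{lemma}

{\bf Proof.} We use a leading term argument, cf.\ \cite[Chapter 9]{Jo}. The
gradings $\wt$, $\lw$ take values in an ordered group, so it suffices to consider a
relation $fg=0$ between non-zero homogeneous elements. Let $D^{(n)}$ be one of the
families of operators $F_i^{(n)}$ or $E_i^{(n)}\tr$. Take the largest $a$, $b$ with
$D^{(a)}f\ne0$, $D^{(b)}g\ne0$. By \eqref{cop},
\begin{equation}\label{lead}
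D^{(a+b)}(fg)\doteq(D^{(a)}f)(D^{(b)}g).
\end{equation}
So we may replace $f,g$ by $D^{(a)}f,D^{(b)}g$. By (A), a minor is again replaced
by a minor. Only finitely many weights can occur, so after several steps both $f$
and $g$ are top and $F$-invariant.

Use the map $j$ which corresponds to $\bS=\varnothing$. By (A), (B) and
\eqref{rep2}, $f=j(\varphi)$ for some $\varphi\in V(\lambda)^\vee$,
$\lambda\in-P_+$. As $\varphi$ is $F$-invariant and $V(\lambda)=U^+v_\lambda$, we
get $f=\gamma\,j(t^-_\lambda)$ with $0\ne\gamma\in k$. Likewise
$g=\gamma'j(t^-_{\lambda'})$. Now $fg=\gamma\gamma'j(t^-_{\lambda+\lambda'})$ gives
$\gamma\gamma'=0$. This is impossible if $k$ is a domain. It is also impossible if
$f$ or $g$ is a minor, for then $\gamma$ or $\gamma'$ is a unit. \hfill$\square$

\subsection{\boldmath The homomorphisms $\cI_w$}

\begin{proposition}\label{Phi}
The map
$$
\Phi_w:\cR_w\to k[G]_q,\qquad a\otimes b\mapsto j(a)\,j_w(b),
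$$
is a morphism of $U$-module algebras. The kernel of its restriction to
$\cR(\lambda,\mu)$ is the annihilator of $U(v_\lambda\otimes v_{w\mu})$.
\end{proposition}

{\bf Proof.} The element $j(a)$ is top and $(w_0\lambda,w_0w\mu)=(\lambda,w\mu)$.
So \eqref{ba} for $j(a)$ and $j_w(b)$ is just the relation \eqref{cross}. By
\eqref{cc}, the restriction of $\Phi_w$ to $\cR(\lambda,\mu)$ is $c_v$ with
\begin{equation}\label{vec}
v=T_{w_0}^{-1}v_\lambda\otimes v_{w_0w\mu}.
\end{equation}
By Lemma \ref{Tmult}, $T_{w_0}v\doteq v_\lambda\otimes v_{w\mu}$, and
$UT_{w_0}v=Uv$. \hfill$\square$

\medskip

Put $k[\bX_w]_q=\Phi_w(\cR_w)$ and $x=x_w=\Phi_w(\mathbf t)$. By Lemmas \ref{tt},
\ref{domain} and \ref{loc}, the localization $k[\bX_w]_{q,x}$ is a $U$-module
algebra containing $k[\bX_w]_q$, and $\Phi_w$ extends to a morphism of $U$-module
algebras $\cB_w\to k[\bX_w]_{q,x}$. Its restriction to bidegree $(0,0)$ is denoted
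by
$$
\cI_w:\Pol_q\to k[\bX_w]_{q,x}.
$$
It is the only algebra homomorphism such that
\begin{equation}\label{Iw}
\cI_w\big((t^-_\lambda)^{-1}a\big)=j(t^-_\lambda)^{-1}j(a),\qquad
\cI_w\big(b\,(t^+_\mu)^{-1}\big)=j_w(b)\,j_w(t^+_\mu)^{-1}
\end{equation}
for all $a\in\cR^-(\lambda)$, $b\in\cR^+(\mu)$.

The element $j(t^-_\lambda)$ is top and $F$-invariant, while $j_e(t^+_\mu)$ is
bottom and $E$-invariant. By \eqref{ba} they commute, up to powers of $q$, with all
homogeneous elements of $k[G]_q$. Hence for $w=e$ the localization $k[G]_{q,x}$
exists as well. It contains $k[\bX_e]_{q,x}$, and both actions of $U$ extend to it.

\subsection{Involutions}\label{invol}

By a {\it real form} we mean the following data: an involution
$\gamma\mapsto\bar\gamma$ of $k$ fixing $q^{1/s}$, an automorphism $\tau$ of the
Dynkin diagram with $\tau^2=1$, and signs $\epsilon_i=\epsilon_{\tau i}=\pm1$. They
make $U$ a Hopf $*$-algebra:
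$$
K_i^*=K_{\tau i},\qquad E_i^*=\epsilon_iK_{\tau i}F_{\tau i},\qquad
F_i^*=\epsilon_iE_{\tau i}K_{\tau i}^{-1}.
$$
For $k=\mathbb C$ and $q>0$ one gets in this way $q$-analogs of all real forms of
$\mathfrak g$. The dual involution
$f^\sharp(\xi)=\overline{f(S(\xi)^*)}$ of the algebra $U^*$ preserves $k[G]_q$,
changes the left weight $\zeta$ to $-\tau\zeta$, and satisfies
\begin{equation}\label{compat}
(\xi f)^\sharp=S(\xi)^*f^\sharp.
\end{equation}

Assume that $\tau\bS=\bT$. The description of $\cO^\pm$ and $\cR^\pm$ by relations
shows that $\sharp$ interchanges $\cO^-(\lambda)$, $\cR^-(\lambda)$, $t^-_\lambda$
with $\cO^+(-\tau\lambda)$, $\cR^+(-\tau\lambda)$, $t^+_{-\tau\lambda}$. Define an
antilinear involutive map of $\Pol_q$ by
$$
(a\otimes b)^*=b^\sharp\otimes a^\sharp.
$$

\begin{proposition}\label{star}
Let $w^*=\tau w^{-1}\tau$ and $u=w_0w^{-1}w_0$. The map
$f^\natural=(T_uf)^\sharp$ induces an antilinear anti-isomorphism
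$k[\bX_w]_{q,x}\to k[\bX_{w^*}]_{q,x}$. It satisfies
$(\xi f)^\natural=S(\xi)^*f^\natural$, and
\begin{equation}\label{Istar}
\cI_{w^*}(f^*)=\cI_w(f)^\natural,\qquad f\in\Pol_q.
\end{equation}
\end{proposition}

{\bf Proof.} Lengths add in the product $u\cdot w_0w=w_0$, so $T_uj_w=j_e$. By
\eqref{Tab}, $T_uj$ is multiplicative and
$$
T_u\Phi_w(a\otimes b)=T_uj(a)\cdot j_e(b).
$$
Here $j_e(b)$ is bottom, so Lemma \ref{comm} shows that $T_u\Phi_w$ is a
homomorphism on $\cR_w$. Therefore $T_u$ is multiplicative on $k[\bX_w]_q$, and
$\natural$ is injective and anti-multiplicative there.

Let $\lambda\in\Lambda^-$, $\mu=-\tau\lambda$. The map
$b\mapsto j(b^\sharp)^\natural$ from $\cR^+(\mu)$ to $k[G]_q$ is $U$-linear, and
its values have left weight $w_0w^*\mu$. By \eqref{rep1} it equals
$\gamma j_{w^*}$ for some $\gamma\in k$. Since $T_uj(t^-_\lambda)$ is a minor,
$\gamma$ is a unit. The same argument applies to $j_w$. Thus
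$$
j(a)^\natural\doteq j_{w^*}(a^\sharp),\qquad j_w(b)^\natural\doteq j(b^\sharp),
$$
with units which depend only on the degrees of $a$ and $b$. Hence $\natural$ maps
$k[\bX_w]_q$ onto $k[\bX_{w^*}]_q$, and $x_w^\natural\doteq x_{w^*}$. So $\natural$
extends to the localizations. It is compatible with the action by \eqref{compat}
and the uniqueness in Lemma \ref{loc}. The units cancel in the ratios \eqref{Iw},
which proves \eqref{Istar}. \hfill$\square$

\begin{remark}
Even for $w^*=w$ one cannot always replace $\natural$ by an involution. For the
compact form of $\mathfrak{sl}_2$ and $w=s_1$, the algebra $\mathbb C[\bX_w]_q$ is
the quantum plane. Its two-dimensional component is a representation of
quaternionic type, so it has no compatible involution.
\end{remark}

\subsection{\boldmath The canonical embedding of $\Pol_q$}\label{open}

In this section $w=e$ and $\cI=\cI_e$. Consider the equations
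\begin{equation}\label{H}
F_{i'}^{(n)}\tr f=0\quad(i\in\bS),\qquad E_{i'}^{(n)}\tr f=0\quad(i\in\bT),
\qquad n>0.
\end{equation}
Let $k[H\backslash G]_{q,x}$ be the algebra of their solutions of left weight zero
in $k[G]_{q,x}$. The notation refers to the stabilizer
$H=w_0(\mathsf P^+_\bS\cap\mathsf P^-_\bT)w_0^{-1}$, which is a Levi subgroup when
$\bS=\bT$. The next lemma extends the generation theorem of \cite{St}.

\begin{lemma}\label{gen}
All elements of $k[\bX_e]_q$ satisfy \eqref{H}. Conversely, a non-zero solution
$f\in k[G]_q$ of left weight $\zeta$ belongs to $\Phi_e\cR(\lambda,\mu)$ for some
$\lambda,\mu$ with $w_0(\lambda+\mu)=\zeta$. For $i\notin\bS\cup\bT$ there is
$p_i\in\cR(-\om_i,\om_i)$ with $\Phi_e(p_i)=1$.
\end{lemma}

{\bf Proof.} For $w=e$ the vector \eqref{vec} is the tensor product of a highest
vector of weight $w_0\lambda$ and a lowest vector of weight $w_0\mu$. Both factors
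are killed by the operators in \eqref{H}, which gives the first claim.

Given $f$, choose integers $a_i,b_i\ge0$ with $a_i-b_i=\zeta_i$ as follows. Take
$a_i=0$ if $i'\in\bS$, take $b_i=0$ if $i'\in\bT$, and take both large for the
remaining $i$. By (A) this is possible, and
$$
F_i^{(n)}\tr f=0\quad(n>a_i),\qquad E_i^{(n)}\tr f=0\quad(n>b_i).
$$
Define $\lambda\in\Lambda^-$, $\mu\in\Lambda^+$ by $w_0\lambda=\sum a_i\om_i$,
$w_0\mu=-\sum b_i\om_i$. By (C) there is a $\tr$-linear map
$V(\lambda)\otimes V(\mu)\to k[G]_q$ which sends \eqref{vec} to $f$. By
\eqref{rep2}, $f\in\Phi_e\cR(\lambda,\mu)$. For $f=1$ the argument works with
$-\lambda=\mu=\om_i$. \hfill$\square$

\medskip

For $i\notin\bS\cup\bT$ define $y_i\in\Pol_q\subset\cB_e$ by
$$
y_i=(t^-_{-\om_i}t^+_{\om_i})^{-1}p_i,
$$
and let $y$ be the product of these elements.

\begin{theorem}\label{main1}
Let $\mathfrak g$, $\bS$, $\bT$ and $k$ be arbitrary.
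\begin{itemize}
\item[1.] The homomorphism $\cI:\Pol_q\to k[\bX_e]_{q,x}\subset k[G]_{q,x}$
determined by \eqref{Iw} is an injective morphism of $U$-module algebras.
\item[2.] For every real form with $\tau\bS=\bT$, the pair $(\Pol_q,*)$ is a
$(U,*)$-module algebra, and $\cI(f^*)=\cI(f)^\sharp$.
\item[3.] The $y_i$ commute with all weight vectors of $\Pol_q$ up to powers of
$q$, and $\cI$ extends to an isomorphism of $U$-module algebras
$$
\Pol_q[y^{-1}]\cong k[H\backslash G]_{q,x}.
$$
\end{itemize}
\end{theorem}

{\bf Proof.} 1. By Lemma \ref{tt}, every element of $\Pol_q$ has the form
$(t^-_\lambda)^{-1}f\,(t^+_\mu)^{-1}$ with $f\in\cR(\lambda,\mu)$. By Proposition
\ref{Phi} and (C), $\Phi_e$ is injective on $\cR(\lambda,\mu)$.

2. For $w=e$ we have $\natural=\sharp$, so the equality is \eqref{Istar}. Since
$\cI$ is injective, $*$ inherits from $\sharp$ the anti-multiplicativity and the
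property \eqref{compat}.

3. The first claim follows from part 1, Lemma \ref{tt} and the equality
\begin{equation}\label{Iy}
\cI(y_i)=\Phi_e(t^-_{-\om_i}t^+_{\om_i})^{-1}.
\end{equation}
It also follows that $y$ is not a zero divisor and that $\cI$ extends to an
embedding of $\Pol_q[y^{-1}]$. As $P_\bS\cap P_\bT=P_{\bS\cup\bT}$, the image is the
sum of the images under $\Phi_e$ of all components of $\cB_e$ whose bidegree
$(\lambda,\mu)$ satisfies $\lambda+\mu=0$.

The element $x$ satisfies \eqref{H}. By \eqref{cop}, an element $g\in k[G]_{q,x}$
satisfies \eqref{H} if and only if $gx^m$ does. So the image lies in
$k[H\backslash G]_{q,x}$. Conversely, let $0\ne g\in k[H\backslash G]_{q,x}$, and
apply Lemma \ref{gen} to $gx^m$ with $m$ large. We get $g=\Phi_e(f)$, where
$f\in\cB_e$ has a bidegree $(\lambda,\mu)$ with $w_0(\lambda+\mu)=\lw g=0$.
\hfill$\square$

\begin{remark}
Let us return to the Hermitian case and to the notation of \cite{V}. For
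$\lambda=-\om_{l_0}$, the elements $j(t^-_\lambda)$ and $j_e(t^+_{-\lambda})$ are
multiples of $t$ and $t^\star$. So $\mathbb C[\bX_e]_q=\mathbb C[\bX_\bS]_q$.
Further, $z_{\rm low}=q_{l_0}^{1/2}(t^-_\lambda)^{-1}E_{l_0}t^-_\lambda$, and
\eqref{Iw} gives $\cI(z_{\rm low})=t^{-1}t'$.

The involution of $\mathbb C[\bX_\bS]_q$ used in \cite{V} satisfies \eqref{compat}
and sends $t$ to a multiple of $t^\sharp$. Hence it is a multiple of $\sharp$ on
each of the rows $Ut$ and $Ut^\star$, and it agrees with $\sharp$ on the ratios
\eqref{Iw}. Thus Theorem \ref{main1} contains the theorem of
\cite[section 2.6]{V} and the description of the image in \cite[section 2.8]{V}.
\end{remark}

\subsection{\boldmath The kernels of $\cI_w$}

Put $I_w=\operatorname{Ker}\cI_w$, $\varpi=\varpi_\bT$, $t=t^+_\varpi$, $N=N^-(0)$
and $\bn=n^-_0$. We pass to homogeneous coordinates in the second factor by means
of the graded $U$-module algebras
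$$
\cS=\bigoplus_{n\ge0}\cS_n,\quad\cS_n=\cR^+(n\varpi),\qquad\qquad
\cC=\cO^-(0)\otimes\cS.
$$
The multiplication in $\cC$ is given by \eqref{cross} with $\lambda=0$. We have
$\cC_n=(N\otimes V(n\varpi))^\vee$ and $\Pol_q=\bigcup_n\cC_nt^{-n}$. A $U$-stable
ideal $J$ of $\Pol_q$ generates the $U$-stable ideal $\bigoplus_nJt^n$ of
$\cC[t^{-1}]$. Hence
$$
J^h=\bigoplus_{n\ge0}\cC_n\cap Jt^n
$$
is a $U$-stable ideal of $\cC$, and $J=\bigcup_nJ^h_nt^{-n}$.

The following modules are analogs of those of Kostant and Kumar \cite{Ku}:
$$
M_w(n)=U(\bn\otimes v_{nw\varpi})=U(\bn\otimes V^w(n\varpi))
\subset N\otimes V(n\varpi).
$$
The second equality holds because all $F_i^{(m)}$ act on $\bn\otimes V(n\varpi)$
through the second factor. The same is true of $E_i^{(m)}$ for $i\in\bS$.

\begin{lemma}\label{ker}
The component $(I_w)^h_n$ is the annihilator of $M_w(n)$.
\end{lemma}

{\bf Proof.} Let $f\in\cC_n$, $\mu=n\varpi$, and choose $\lambda$ with
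$t^-_\lambda f\in\cR(\lambda,\mu)$. Then $ft^{-n}\in I_w$ if and only if
$\Phi_w(t^-_\lambda f)=0$. By Proposition \ref{Phi} this means that
$$
c_{v_\lambda\otimes v_{w\mu}}(t^-_\lambda f)=t^-_\lambda\,c_{\bn\otimes v_{w\mu}}(f)
$$
vanishes. It remains to recall that $t^-_\lambda$ is invertible in $U^*$.
\hfill$\square$

\medskip

Choose homogeneous elements $\xi_0=1,\xi_1,\xi_2,\dots$ of $U^+$, defined over
$\mathcal A$, such that the $\xi_r\bn$ form a basis of $N$. The height of a weight
vector of $N$ is the sum of the coefficients of its weight in the basis
$\{\alpha_i\}$. By \eqref{cop},
\begin{equation}\label{tri}
\xi_r(\bn\otimes v)=\xi_r\bn\otimes v
+(\text{terms with a first factor of smaller height}).
\end{equation}

\begin{proposition}\label{order}
Let $k$ be arbitrary.
\begin{itemize}
\item[1.] The ideal $I_w$ depends only on the double coset $W_\bS wW_\bT$. If $w$,
$w'$ are the shortest elements of their double cosets, then $I_w\subset I_{w'}$ if
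and only if $w\le w'$.
\item[2.] The algebra $\Pol_q/I_w$ is flat over $k$ and is obtained from its
version over $\mathcal A$ by extension of scalars.
\end{itemize}
\end{proposition}

{\bf Proof.} The module $M_w(n)$ depends only on $w\varpi$, that is, on $wW_\bT$.
For $i\in\bS$ we have $M_{s_iw}(n)=M_w(n)$, because $E_i^{(m)}$ and $F_i^{(m)}$ act
on $\bn\otimes V(n\varpi)$ through the second factor. This proves the first claim.

Let $w$ be shortest in its double coset, and put $D=V^w(n\varpi)$. For $i\in\bS$ we
have $s_iw>w$, so the $E_i^{(m)}$, $m>0$, kill $v_{nw\varpi}$ and therefore
preserve $D$. Also $M_w(n)=U^+(\bn\otimes D)$ and
$$
U^+=\sum_rk\,\xi_r+\sum_{i\in\bS,\,m>0}U^+E_i^{(m)}.
$$
Induction on the height, together with \eqref{tri}, now gives
\begin{equation}\label{basis}
M_w(n)=\bigoplus_r\xi_r(\bn\otimes D),\qquad
N\otimes V(n\varpi)=\bigoplus_r\xi_r(\bn\otimes V(n\varpi)),
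\end{equation}
and each $\xi_r$ is injective on $\bn\otimes V(n\varpi)$. By (F), $M_w(n)$ is
spanned by a part of a weight basis of $N\otimes V(n\varpi)$, both being defined
over $\mathcal A$. Hence $(I_w)^h_n$ is compatible with extension of scalars, and
$\Pol_q/I_w$ is a direct limit of the free modules $M_w(n)^\vee$. This proves
part 2.

Finally, $I_w\subset I_{w'}$ means that $M_{w'}(n)\subset M_w(n)$ for all $n$. By
\eqref{basis} this amounts to $v_{nw'\varpi}\in V^w(n\varpi)$ for all $n$, and by
(F) to $w\le w'$. \hfill$\square$

\medskip

For $k=\mathbb C$, $q=1$ the ideal $I_w$ consists of the functions which vanish on
the orbit \eqref{orb}. So $\Pol_q/I_w$ is a flat deformation of the coordinate ring
of the orbit closure in the product of the big cells.

\subsection{Ideals of Schubert varieties}

From now on $k$ is a field. No condition is imposed on $q$.

Call an ideal $\fa\subset\cS$ {\it admissible} if it is graded by degree and by
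weight and is $U^+$-stable. The last condition means that the annihilators
$\fa_n^\perp\subset V(n\varpi)$ are $U^-$-stable. An example is
$$
\fa_w=\bigoplus_nV^w(n\varpi)^\perp.
$$
Indeed, the multiplication in $\cS$ is dual to the maps
$V(\mu+\mu')\to V(\mu)\otimes V(\mu')$, and by Lemma \ref{Tmult} these send
$V^w(\mu+\mu')$ into $V^w(\mu)\otimes V^w(\mu')$.

For a proper admissible ideal put
\begin{gather*}
\fa^{(i)}=\{f\in\cS\mid F_i^{(m)}f\in\fa\text{ for all }m\ge0\},\\
h_\fa(n)=\sum_{m\le n}\dim\fa_m^\perp,\qquad
d(\fa)=\limsup_{n\to\infty}\frac{\log h_\fa(n)}{\log n}.
\end{gather*}
By Weyl's dimension formula, $0\le d(\fa)\le d(0)<\infty$. The passage from $\fa$
to $\fa^{(i)}$ imitates the saturation of a subvariety by a minimal parabolic
subgroup, and $d$ plays the role of the Gelfand--Kirillov dimension. As usual, an
ideal is called completely prime if the factor algebra is an integral domain.

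\begin{lemma}\label{growth}
Let $\fa$ and $\fa'$ be proper admissible ideals.
\begin{itemize}
\item[1.] $\fa^{(i)}$ is an admissible ideal, and $d(\fa^{(i)})\le d(\fa)+1$.
\item[2.] If $\fa$ is completely prime, then so is $\fa^{(i)}$.
\item[3.] If $\fa$ is completely prime and $\fa\subsetneq\fa'$, then
$d(\fa')\le d(\fa)-1$.
\end{itemize}
\end{lemma}

{\bf Proof.} 1. By \eqref{cop}, $\fa^{(i)}$ is an ideal. Its annihilator in degree
$n$ is
\begin{equation}\label{sat}
\sum_{m\ge0}E_i^{(m)}\fa_n^\perp.
\end{equation}
This space is $U^-$-stable, since
$U^-E_i^{(m)}\subset\sum_{m'}E_i^{(m')}U^0U^-$. It has $O(n)$ non-zero summands,
which gives the estimate.

2. Let $f,g\notin\fa^{(i)}$ be homogeneous. Take the largest $a$, $b$ with
$F_i^{(a)}f\notin\fa$, $F_i^{(b)}g\notin\fa$. Then \eqref{lead} holds modulo $\fa$,
so $F_i^{(a+b)}(fg)\notin\fa$.

3. Take $g\in\fa'\setminus\fa$ of degree $c\ge1$. Multiplication by $g$ is
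injective on $\cS/\fa$, so $h_{\fa'}(m)\le h_\fa(m)-h_\fa(m-c)$. Summation over
$m=n+c,n+2c,\dots,n+nc$ gives $n\,h_{\fa'}(n)\le h_\fa(n+nc)$. \hfill$\square$

\begin{proposition}\label{schubert}
Let $\fa$ be a completely prime admissible ideal which does not contain $Ut$. Then
$\fa=\fa_w$ for some $w\in W$.
\end{proposition}

{\bf Proof.} Suppose first that $\fa^{(i)}=\fa$ for all $i$. Then $\fa$ is
$U$-stable. If $\fa_n\ne0$, it contains a non-zero $E$-invariant vector, which is a
multiple of $t^n$ because $V(n\varpi)=U^-v_{n\varpi}$. This would give $t\in\fa$
and $Ut\subset\fa$. So $\fa=0=\fa_e$.

Now let $\fa^{(i)}\ne\fa$. By Lemma \ref{growth}, $\fa^{(i)}$ satisfies the
assumptions of the proposition, and $d(\fa^{(i)})\ge d(\fa)+1$. Using induction on
the integer part of $d(0)-d(\fa)$, we may assume that $\fa^{(i)}=\fa_w$. We shall
prove that $\fa=\fa_{s_iw}$.

Fix $n$ and put $v=v_{nw\varpi}$, $a=(nw\varpi)_i$. The space \eqref{sat} equals
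$U^-v$. It is stable under all $E_i^{(m)}$ and has no weights above $nw\varpi$, so
$E_i^{(m)}v=0$ for $m>0$. Its subspace of weight $nw\varpi-m\alpha_i$ is spanned by
$F_i^{(m)}v$. Since $v$ belongs to \eqref{sat}, there is $m$ such that
$$
F_i^{(m)}v\in\fa_n^\perp,\qquad E_i^{(m)}F_i^{(m)}v=\qbin{a}{m}_{q_i}v\ne0.
$$
Then $\fa_n^\perp$ also contains
$$
F_i^{(a-m)}F_i^{(m)}v=\qbin{a}{m}_{q_i}F_i^{(a)}v\doteq v_{ns_iw\varpi}.
$$
Hence $\fa\subset\fa_{s_iw}$.

Since $E_i^{(a)}v_{ns_iw\varpi}\doteq v$, we also have
$\fa_{s_iw}^{(i)}\subset\fa_w$. Therefore
$$
d(\fa)+1\le d(\fa_w)\le d(\fa_{s_iw}^{(i)})\le d(\fa_{s_iw})+1.
$$
By part 3 of Lemma \ref{growth}, the inclusion $\fa\subset\fa_{s_iw}$ cannot be
strict. \hfill$\square$

\subsection{\boldmath $U_q\mathfrak g$-stable prime ideals}

We compare ideals of $\cC$ and $\cS$ by restricting to the fibre over the base
point of the first factor. Define
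$$
\ev:\cC\to\cS,\quad a\otimes b\mapsto a(\bn)\,b,\qquad\quad
\Ind\fa=\{f\in\cC\mid\ev(Uf)\subset\fa\},
$$
where $\fa$ is an admissible ideal. The component $(\Ind\fa)_n$ is the annihilator
of $U(\bn\otimes\fa_n^\perp)$. So Lemma \ref{ker} says that
\begin{equation}\label{Indw}
(I_w)^h=\Ind\fa_w.
\end{equation}
The map $\ev$ is not multiplicative. However, it is $U^+$-linear by \eqref{cop},
and
\begin{equation}\label{evf}
\ev(fg)=\ev(\ev(f)\,g),\qquad\ev(fb)=\ev(f)\,b,\qquad f,g\in\cC,\ b\in\cS.
\end{equation}
The next lemma is a variant of the fundamental theorem on Hopf modules.

\begin{lemma}\label{slice}
Let $L$ be a graded $U$-stable ideal of $\cC$. Then $\ev L$ is an admissible ideal,
and $L=\Ind(\ev L)$.
\end{lemma}

{\bf Proof.} By \eqref{evf}, $\fa=\ev L$ is a $U^+$-stable right ideal. For
homogeneous $f\in\fa$, $b\in\cS$, Lemma \ref{comm} gives
$fb\doteq\sum(\Theta'b)(\Theta''f)$. The leading term is $bf$, and in the other
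terms $\Theta''f\in\fa$ has a higher weight than $f$. Descending induction on
$\wt f$ in each degree shows that $\cS f\subset\fa$.

Let $M\subset N\otimes V(n\varpi)$ be the annihilator of $L_n$. Then
$\fa_n^\perp=\{v\mid\bn\otimes v\in M\}$. The weight spaces are finite dimensional,
so it suffices to prove that $M\subset U(\bn\otimes\fa_n^\perp)$.

Take $z=\sum_r\xi_r\bn\otimes z_r\in M$, and choose $r$ with $z_r\ne0$ and with
$\xi_r\bn$ of maximal height. Let $a\in N^\vee$ be the corresponding vector of the
dual basis. The transpose of the left multiplication by $a$ preserves $M$. It acts
on the factor $N$, lowers the weights by $\wt a$, and sends a vector $v$ of weight
$\wt a$ to $a(v)\bn$. So it sends $z$ to $\bn\otimes z_r$, whence
$z_r\in\fa_n^\perp$. By \eqref{tri}, subtracting $\xi_r(\bn\otimes z_r)$ from $z$
removes one term of maximal height and otherwise changes only terms of smaller
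height. Induction completes the proof. \hfill$\square$

\begin{lemma}\label{prod}
For admissible ideals $\fa$, $\fa'$ one has
$(\Ind\fa)(\Ind\fa')\subset\Ind(\fa'\fa)$. In particular, $\Ind\fa$ is a
$U$-stable ideal of $\cC$.
\end{lemma}

{\bf Proof.} Let $b\in\cS_n$, $g\in\cC_m$ be weight vectors. Move $b$ past the
first factor of $g$ by \eqref{cross} and past the second factor by \eqref{ba}. The
hexagon identity gives
\begin{equation}\label{central}
bg=q^{nm(\varpi,\varpi)-(\wt b,\wt g)}\sum(\Theta'g)(\Theta''b).
\end{equation}
Now let $f\in\Ind\fa$, $g\in\Ind\fa'$ be homogeneous, and put $b=\ev f\in\fa$. By
\eqref{evf} and \eqref{central},
$$
\ev(fg)=\ev(bg)\doteq\sum\ev(\Theta'g)\,(\Theta''b)\in\fa'\fa.
$$
As the space $(\Ind\fa)(\Ind\fa')$ is $U$-stable, the inclusion follows. For the
last claim, take one of the two ideals equal to $\cS$. \hfill$\square$

\medskip

A proper $U$-stable ideal $J$ is called $U$-prime if, for $U$-stable ideals $J_1$
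and $J_2$, the inclusion $J_1J_2\subset J$ implies $J_1\subset J$ or
$J_2\subset J$.

\begin{theorem}\label{main2}
Let $k$ be any field, and let $q^{1/s}\in k^\times$, $\bS$ and $\bT$ be arbitrary.
The following properties of a $U$-stable ideal $J\subset\Pol_q$ are equivalent:
\begin{itemize}
\item[\rm(a)] $J$ is $U$-prime;
\item[\rm(b)] $J$ is prime;
\item[\rm(c)] $J$ is completely prime;
\item[\rm(d)] $J=I_w$ for some $w\in W$, so that $\cI_w$ induces an embedding of
$U$-module algebras $\Pol_q/J\hookrightarrow k[\bX_w]_{q,x}$.
\end{itemize}
The map $w\mapsto I_w$ is an isomorphism from $W_\bS\backslash W/W_\bT$, with the
Bruhat order, onto the set of these ideals, ordered by inclusion. For every real
form with $\tau\bS=\bT$ one has $(I_w)^*=I_{w^*}$.
\end{theorem}

{\bf Proof.} Lemma \ref{domain} gives (d)$\Rightarrow$(c), and the implications
(c)$\Rightarrow$(b)$\Rightarrow$(a) are trivial. The last two claims will follow
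from Propositions \ref{order} and \ref{star}. So let $J$ be $U$-prime.

Suppose that $L_1L_2\subset J^h$, with $L_1$, $L_2$ graded $U$-stable ideals of
$\cC$. The space $J_1=\bigcup_n(L_1)_nt^{-n}$ is the part of degree zero of the
ideal generated by $L_1$ in $\cC[t^{-1}]$, so it is a $U$-stable ideal of $\Pol_q$.
Define $J_2$ in the same way. Then $J_1J_2\subset J$, and hence
\begin{equation}\label{hprime}
L_1\subset J^h\quad\text{or}\quad L_2\subset J^h.
\end{equation}

By Lemma \ref{slice} there are admissible ideals $\fa$ with $\Ind\fa=J^h$. The
union of a chain of such ideals has the same property, because $\Ind$ is computed
degree by degree and $\dim\cS_n<\infty$. Choose a maximal one, $\fa$. Since
$1\notin J$, we have $t\notin J^h$, that is, $Ut\not\subset\fa$.

Let us show that $\fa$ is completely prime. Otherwise there are homogeneous
$f,g\notin\fa$ with $fg\in\fa$. Applying \eqref{lead} in $\cS/\fa$ to the families
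$E_i^{(n)}$, we may assume that $f$ and $g$ are $E$-invariant modulo $\fa$. By
\eqref{ba} they commute modulo $\fa$, up to powers of $q$, with all homogeneous
elements. Thus $\fa'=\fa+f\cS$ and $\fa''=\fa+g\cS$ are admissible ideals, strictly
larger than $\fa$, and $\fa'\fa''\subset\fa$. By Lemma \ref{prod},
$$
(\Ind\fa'')(\Ind\fa')\subset J^h.
$$
By \eqref{hprime} one of the two factors equals $J^h$, contrary to the maximality
of $\fa$.

Now Proposition \ref{schubert} gives $\fa=\fa_w$. By \eqref{Indw}, $J^h=(I_w)^h$,
and so $J=I_w$. \hfill$\square$

\begin{example}
For an irreducible bounded symmetric domain of rank $r$, the set
$W_\bS\backslash W/W_\bS$ is a chain of $r+1$ elements \cite{RRS}. So
$\Pol(\mathfrak p^-)_q$ has exactly $r+1$ stable prime ideals, and they form a
chain. The involution preserves inclusions, hence it fixes each of them. At the
other extreme, for $\bS=\bT=\varnothing$ the stable prime ideals are indexed by the
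whole Weyl group.
\end{example}

\subsection{Appendix. The boundary divisors}

The appendix of \cite{V} takes the algebra
$\mathbb C[\partial\mathbb D]_q=\Pol(\mathfrak p^-)_q/(y)$ as the quantum
topological boundary. The next result places it in the above family. In particular,
it is an integral domain and has a canonical embedding of its own.

\begin{proposition}
Let $k$ be a field and $i\notin\bS\cup\bT$. Then $I_{s_i}=y_i\Pol_q$.
\end{proposition}

{\bf Proof.} The map $\Phi_e$ is injective on $\cR(-\om_i,\om_i)$, so $p_i$ is
$U$-invariant. The ideal $J=y_i\Pol_q$ is the product of $p_i$ and the component of
bidegree $(\om_i,-\om_i)$ of $\cB_e$. Hence it is $U$-stable.

The vector $v_{-\om_i}\otimes v_{s_i\om_i}$ has non-zero weight, so the invariant
functional $p_i$ kills the submodule which it generates. Since
$y_i\doteq(t^-_{-\om_i})^{-1}p_i\,(t^+_{\om_i})^{-1}$, Proposition \ref{Phi} gives
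$J\subset I_{s_i}$.

On the other hand, $p_i(v_{-\om_i}\otimes v_{\om_i})\ne0$ by (C). For $n\ge1$ and
$b\in\cR^+(n\varpi-\om_i)$ we therefore have
$$
(t^-_{-\om_i})^{-1}p_i\,b\in J^h_n,\qquad
\ev\big((t^-_{-\om_i})^{-1}p_i\,b\big)\doteq t^+_{\om_i}b.
$$
By (B) and the proof of Lemma \ref{tt}, the elements $t^+_{\om_i}b$ are precisely
the functionals on $V(n\varpi)$ which kill
$U^-F_i^{(n)}v_{n\varpi}=V^{s_i}(n\varpi)$. Thus $\ev J^h\supset\fa_{s_i}$. Lemma
\ref{slice} and \eqref{Indw} give $J\supset I_{s_i}$. \hfill$\square$

\begin{corollary}
Let $k$ be a field and $\bS=\bT$. A morphism of $U$-module algebras from $\Pol_q$
to an integral domain is injective if and only if it does not kill $y$.
\end{corollary}

{\bf Proof.} By Theorem \ref{main2} the kernel is $I_w$, with $w$ shortest in its
double coset. If $w=e$, the kernel is zero. Otherwise $w\ge s_i$ for some
$i\notin\bS$, and $y\in I_{s_i}\subset I_w$. \hfill$\square$

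\end{document}
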